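# A short proof that ω₁-unital C\*-algebras have ≪-increasing approximate units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $x\ll y$ when $xy=x$. Bice and Koszmider proved that a C\*-algebra with an approximate unit of size at most $\omega_1$ has a $\ll$-increasing approximate unit. We give a one-page proof, in which two explicit formulas replace their unitary perturbation theorem and their infinite product of unitaries. We also obtain both parts of their main negative theorem from one short construction. It shows that $\mathcal B(\ell_2)$ has a C\*-subalgebra with no $\ll$-increasing approximate unit if and only if the continuum hypothesis fails.

## 1. Introduction

Let $A$ be a C\*-algebra, $\widetilde A$ its unitization, and $A^1_+$ its set of positive contractions. For arbitrary $x,y\in\widetilde A$, write
$$x\ll y\quad\Longleftrightarrow\quad xy=x .$$

We follow the conventions of [2]. A nonempty set with a transitive relation $\prec$ is *directed* if any two elements have a common $\prec$-upper bound. An *approximate unit* is a net $(u_\nu)$ in $A^1_+$ with $xu_\nu\to x$ for all $x\in A$. It is *$\ll$-increasing* if $\nu\prec\mu$ implies $u_\nu\ll u_\mu$. The algebra is *$\ll$-unital* if it has such an approximate unit. It is *$\sigma$-unital* if it has a countable approximate unit, and *$\omega_1$-unital* if it has an approximate unit with at most $\omega_1$ distinct terms.

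### Known results

It is classical that a $\sigma$-unital C\*-algebra, in particular a separable one, has an approximate unit $a_1\ll a_2\ll\cdots$ [3, II.4.2.5]. One takes $a_n=f_n(h)$, where $h$ is a strictly positive contraction and $f_n:[0,1]\to[0,1]$ is continuous, equal to $0$ on $[0,2^{-n-1}]$, and equal to $1$ on $[2^{-n},1]$.

The main positive theorem of Bice and Koszmider extends this to the first uncountable cardinal.

**Theorem A** ([2, Theorem 1.3]). *Every $\omega_1$-unital C\*-algebra is $\ll$-unital.*

Their proof is the only earlier one I know. It has three steps.

1. A perturbation theorem [2, Theorem 4.1 and Corollary 4.2] says that if $a\ll c$ and $d\ll b$ in $A^1_+$, and $\|c-cd\|$ is small, then $u^*au\ll b$ for a unitary $u$ close to $1$. Its proof uses support and spectral projections in $A^{**}$, the noncommutative Riesz decomposition, norm inequalities of Bice and Vignati, a polar decomposition, and several successive uniform continuity estimates.
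2. This theorem is applied infinitely often, following Farah and Katsura [4, Lemma 5.3]. Each unitary is chosen to commute with the elements already put in position. The infinite product of the unitaries gives an extension theorem for countable $\ll$-directed sets [2, Corollary 4.3].
3. A recursion of length $\omega_1$ finishes the proof.

They also showed that $\omega_1$ is optimal [2, Theorem 1.4]. There is a C\*-subalgebra of $\mathcal B(\ell_2(\omega_1))$ of density $\omega_2$ that is not $\ll$-unital. There is also one in $\mathcal B(\ell_2)$ if an uncountable $Q$-set exists. (A $Q$-set is a set of reals all of whose subsets are relatively $G_\delta$.)

### What is new

The main contribution is the proof of Theorem A in Section 2. It keeps the routine step 3 and dispenses with the machinery of steps 1 and 2.

The relation $\ll$ is preserved by conjugation with any invertible element, so a unitary is not needed. A suitable invertible element can be written down at once:
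$$w=1-\sum_n (b_n-b_{n-1})(1-a_n).$$
Conjugation by $w$ need not preserve positivity. We restore it with the map
$$E(y)=y^*\bigl(yy^*+(1-y)(1-y)^*\bigr)^{-1}y,$$
which sends every element to a positive contraction and preserves $\ll$ exactly. The proof uses only elementary C\*-algebra theory and the classical sequence $(a_n)$ above. The perturbation theorem of step 1 is neither used nor reproved.

In Section 3 we simplify and strengthen the negative theorem.

**Theorem B.** *Let $\kappa$ and $\lambda$ be infinite cardinals with $\omega_2\le\lambda\le2^\kappa$. Then $\mathcal B(\ell_2(\kappa))$ has a C\*-subalgebra of density $\lambda$ that is not $\ll$-unital.*

This contains both parts of [2, Theorem 1.4]. It weakens the $Q$-set hypothesis to the failure of the continuum hypothesis (CH), which is also necessary.

## 2. Proof of Theorem A

The relation $\ll$ is transitive, since $x\ll y\ll z$ gives $xz=xyz=xy=x$. For fixed $y$, the set $\{x:x\ll y\}$ is a left ideal of $\widetilde A$. Also, if $e\in A^1_+$ and $x'\ll e$, then for every $x$,
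$$\|x-xe\|=\|(x-x')(1-e)\|\le\|x-x'\|. \tag{1}$$

**Lemma 1.** *There is a map $E:A\to A^1_+$ such that, for all $x,y\in A$,*
$$x\ll y\quad\Longrightarrow\quad x\ll E(y)\ \text{ and }\ E(x)\ll E(y).$$

*Proof.* For $y\in A$, the element
$$m=yy^*+(1-y)(1-y)^*=\tfrac12+2\left(y-\tfrac12\right)\left(y-\tfrac12\right)^*$$
of $\widetilde A$ is positive and invertible. Put $E(y)=y^*m^{-1}y$, a positive element of $A$. Since $yy^*\le m$,
$$\|E(y)\|=\|m^{-1/2}yy^*m^{-1/2}\|\le1.$$

Suppose $x\ll y$. Then $x(1-y)=0$, so $xm=xy^*$. Therefore
$$xE(y)=xy^*m^{-1}y=xy=x,$$
which is the first assertion. Since $E(x)$ is a left multiple of $x$, we also have $E(x)\ll y$. The first assertion then gives $E(x)\ll E(y)$. ∎

**Lemma 2.** *Let $A$ be $\sigma$-unital and let $b_1\ll b_2\ll\cdots$ in $A$. Then $A$ has an approximate unit $e_1\ll e_2\ll\cdots$ with $b_k\ll e_k$ for all $k$.*

*Proof.* Put $b_0=0$ and $d_n=b_n-b_{n-1}$. Take an approximate unit $a_1\ll a_2\ll\cdots$ of $A$. After passing to a subsequence of $(a_n)$, we may assume that $\|d_n(1-a_n)\|\le2^{-n-1}$. Then
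$$w=1-\sum_{n=1}^\infty d_n(1-a_n)$$
satisfies $\|1-w\|\le\frac12$, so it is invertible in $\widetilde A$.

We have $b_kd_n=0$ for $n\ge k+2$, and $b_k(d_1+\dots+d_{k+1})=b_kb_{k+1}=b_k$. Hence
$$b_kw=\sum_{n=1}^{k+1}b_kd_na_n\ \ll\ a_{k+2}.$$
So the elements $y_k=wa_{k+2}w^{-1}$ of $A$ satisfy
$$b_k\ll y_k\ll y_{k+1},\qquad\text{and}\qquad xy_k=(xw)a_{k+2}w^{-1}\to x\quad(x\in A).$$

Put $e_k=E(y_k)$. Lemma 1 gives $b_k\ll e_k\ll e_{k+1}$ and $y_k\ll e_{k+1}$. For $x\in A$ we then have $xy_k\ll e_{k+1}$, so (1) yields
$$\|x-xe_{k+1}\|\le\|x-xy_k\|\to0.$$
Thus $(e_k)$ is an approximate unit. ∎

*Proof of Theorem A.* List the terms of an approximate unit of $A$ as $(c_\alpha)_{\alpha<\omega_1}$, allowing repetitions. We construct an increasing family $(U_\alpha)_{\alpha<\omega_1}$ of countable $\ll$-directed subsets of $A^1_+$ such that
$$\inf_{u\in U_\alpha}\|c_\alpha-c_\alpha u\|=0. \tag{2}$$

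At stage $\alpha$, the set $V=\{0\}\cup\bigcup_{\beta<\alpha}U_\beta$ is countable and $\ll$-directed. List it as $v_1,v_2,\dots$. Put $b_1=0$, and successively choose $b_{k+1}\in V$ with $b_k,v_k\ll b_{k+1}$. Apply Lemma 2 in the separable algebra $C^*(V\cup\{c_\alpha\})$, and set
$$U_\alpha=V\cup\{e_k:k\ge1\}.$$
Each element of $U_\alpha$ is $\ll e_k$ for all large $k$, so $U_\alpha$ is directed. Since $c_\alpha e_k\to c_\alpha$, condition (2) holds.

The union $U=\bigcup_{\alpha<\omega_1}U_\alpha$ is directed by $\ll$. Given $x\in A$ and $\varepsilon>0$, choose $\alpha$ with $\|x-xc_\alpha\|<\varepsilon$. By (2), there is $u\in U$ with $\|x-xc_\alpha u\|<\varepsilon$. Whenever $u\ll v\in U$, we have $xc_\alpha u\ll v$, and so $\|x-xv\|<\varepsilon$ by (1). Thus $U$, indexed by $(U,\ll)$, is a $\ll$-increasing approximate unit. ∎

**Remarks.**

1. The recursion step also proves the extension theorem [2, Corollary 4.3]. If $A$ is $\sigma$-unital and $V\subseteq A^1_+$ is countable and $\ll$-directed, apply Lemma 2 in $A$ itself. Then $V\cup\{e_k:k\ge1\}$ is a countable $\ll$-increasing approximate unit containing $V$.
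2. If $y$ is idempotent, then $E(y)$ is the range projection of $y^*$. In that case the formula is a variant of Kaplansky's formula for replacing an idempotent by a projection [6, Theorem 26]. For general $y$, Lemma 1 is an explicit interpolation in the spirit of Akemann's noncommutative Urysohn lemma [1]. Both results motivated the lemma, but its proof uses neither.

## 3. Proof of Theorem B

The two-projection obstruction and the free-set argument below are those of [2, Lemma 2.11, Lemma 5.2 and Example 5.7]; free sets were used similarly in [4]. The new point is to run the argument on a full product space, and then represent the algebra using Hausdorff's construction of independent families [5]. This replaces both the recursively constructed almost disjoint family and the $Q$-set coding of [2].

**Two projections with no common upper bound.** Let $R_\theta\in M_2$ be the projection onto $\mathbb C(\cos\theta,\sin\theta)$. Let $D$ be the C\*-algebra of sequences in $M_2$ that converge to a scalar multiple of $R_0$. It contains the projections $p=(R_0)_{n\ge1}$ and $q=(R_{1/n})_{n\ge1}$.

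No $a\in D$ satisfies $p,q\ll a$. Indeed, the range of $1-a_n$ would lie in $\ker R_0\cap\ker R_{1/n}=\{0\}$. So $a_n=1$ for all $n$, contrary to the definition of $D$.

**The algebra.** Fix a family $I$ of exactly $\lambda$ subsets of $\kappa$. Let $K=\{0,p,q\}^I$, with the compact product topology. Let $A\subseteq C(K,D)$ be the C\*-algebra generated by the coordinate functions
$$P_i(t)=t_i\qquad(i\in I).$$
There are $\lambda$ generators, and $\|P_i-P_j\|\ge1$ for $i\ne j$. Hence $A$ has density $\lambda$.

**The algebra is not $\ll$-unital.** Suppose it has a $\ll$-increasing approximate unit. For each $i\in I$, choose a term $u_i$ of it with
$$\|P_i-P_iu_i\|<1. \tag{3}$$
Choose also a countable set $F(i)\subseteq I$ with $u_i\in C^*(P_k:k\in F(i))$.

Take $J\subseteq I$ of size $\omega_1$. Since $|I|\ge\omega_2$, there is $j\in I$ outside $J\cup\bigcup_{i\in J}F(i)$. Pick $i\in J\setminus F(j)$. Then $i\ne j$, $i\notin F(j)$ and $j\notin F(i)$.

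Define $t\in K$ by $t_i=p$, $t_j=q$, and $t_k=0$ for all other $k$. Then $u_i(t)\in\mathbb Cp$ and $u_j(t)\in\mathbb Cq$, and both are nonzero by (3). Some term $u$ of the approximate unit satisfies $u_i,u_j\ll u$. Evaluating at $t$ gives $p,q\ll u(t)\in D$, which is impossible.

**The algebra acts faithfully on $\ell_2(\kappa)$.** For a finite set $G\subseteq\kappa$ and a function $g:\mathcal P(G)\to\{0,p,q\}$, consider the point
$$\bigl(g(i\cap G)\bigr)_{i\in I}\in K.$$
The set $S$ of these points has size at most $\kappa$. It is dense in $K$: finitely many distinct members of $I$ have distinct intersections with some finite $G$, and $g$ can take any prescribed values on these intersections.

Restriction to $S$ therefore embeds $A$ in $\ell_\infty(S\times\mathbb N,M_2)$. This algebra acts faithfully on $\ell_2(S\times\mathbb N)\otimes\mathbb C^2$, which has dimension at most $\kappa$. ∎

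**Corollary.** *In ZFC, $\mathcal B(\ell_2(\omega_1))$ has a C\*-subalgebra of density $\omega_2$ that is not $\ll$-unital. The algebra $\mathcal B(\ell_2)$ has a C\*-subalgebra that is not $\ll$-unital if and only if CH fails, and in that case it has one of density $\omega_2$.*

*Proof.* Apply Theorem B with $\lambda=\omega_2$. The choice $\kappa=\omega_1$ is always allowed, and $\kappa=\omega$ is allowed when CH fails. If CH holds, then $\mathcal B(\ell_2)$ has cardinality $\omega_1$. All its C\*-subalgebras are then $\omega_1$-unital, and Theorem A applies. ∎

To recover the $Q$-set statement of [2], note that an uncountable $Q$-set has at least $2^{\omega_1}$ subsets, while there are only $2^\omega$ many $G_\delta$ sets of reals. So its existence implies that CH fails.
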